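\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newcommand\bbox{\hfill$\Box$\bigbreak}
\newcommand\vare{\varepsilon}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\newtheorem{thm}{}[section]

\title{Ordered forests and pure pairs with a linear side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott, Seymour and Spirkl proved that an $n$-vertex ordered graph that excludes an ordered forest and its complement has a pure pair with both sides of size $n^{1-o(1)}$. An example of Fox shows that the two sides cannot both be linear. We prove that one of them can: for every $c>0$ there is a pure pair with sides of size $\Omega(n)$ and $\Omega(n^{1-c})$, and we may prescribe which side comes first in the order. The same follows for tournaments that exclude a tournament with a forest backedge graph.

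Both results come from a theorem about anticomplete pairs in sparse graphs, and we show that nothing of this theorem survives for graphs of bounded degeneracy in place of forests. For every $c>0$ there is a $3$-degenerate bipartite graph $H$ such that sparse $H$-free graphs need not have an anticomplete pair even of size $n^c$.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple, and $|G|$ is the number of vertices of $G$. Disjoint sets $A,B\subseteq V(G)$ are {\em anticomplete} if no edge joins them, and form a {\em pure pair} if they are anticomplete in $G$ or in its complement $\overline G$. An {\em ordered graph} is a graph whose vertex set is linearly ordered. A graph is {\em $H$-free} if it has no induced subgraph isomorphic to $H$; for ordered graphs the isomorphism must preserve the order. We say that $A$ {\em precedes} $B$ if every vertex of $A$ is earlier than every vertex of $B$.

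Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} showed that if an unordered graph excludes a forest and its complement, then it has a pure pair with both sides of linear size. Fox~\cite{fox} gave a construction showing that this fails for ordered graphs. Pach and Tomon~\cite{pt1} proved that only a logarithmic factor is lost when the forest is a monotone path. For general ordered forests, Scott, Seymour and Spirkl~\cite{pure6} proved the following.

\begin{thm}\label{old}
Let $T$ be an ordered forest and let $c>0$. Then there exists $\vare>0$ such that every $T$-free ordered graph $G$ with $|G|\ge2$ and maximum degree less than $\vare|G|$ has anticomplete sets $A,B$ with $|A|,|B|\ge\vare|G|^{1-c}$.
\end{thm}

Some loss in the exponent is necessary, by a result of Pach and Tomon~\cite{pt2}:

\begin{thm}\label{pt}
There is an ordered tree $T$ with four vertices such that, for every $\vare>0$, there exist $c>0$ and arbitrarily large $T$-free ordered graphs $G$ with maximum degree at most $\vare|G|$ and with no anticomplete sets $A,B$ such that $|A|,|B|>|G|^{1-c}$.
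\end{thm}

But must both sets be sublinear? In two related settings it is known that one set can be linear. The first is unordered graphs excluding a long subdivision~\cite{pure5}. The second, and the closest to our work, is $0/1$-matrices excluding an acyclic pattern~\cite{pure7}; there the theorem does not say which of the two sets is the linear one. Our main result answers the question for every ordered forest.

\begin{thm}\label{sparse}
Let $T$ be an ordered forest and let $c>0$. Then there exists $\vare>0$ with the following property. Let $G$ be a $T$-free ordered graph with $|G|\ge1/\vare$ and maximum degree less than $\vare|G|$. Then there are anticomplete sets $A,B$ such that $A$ precedes $B$ and
$$|A|\ge|G|^{1-c},\qquad |B|\ge\vare|G|.$$
There are also such sets with $B$ preceding $A$.
\end{thm}

This contains \ref{old}, which the proof does not use. By \ref{pt}, no single $\vare$ works for all $c$. As usual, we can drop the bound on degrees if we exclude the complement as well.

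\begin{thm}\label{main}
Let $T$ be an ordered forest and let $c>0$. Then there exists $\vare>0$ such that every $T$-free and $\overline T$-free ordered graph $G$ with $|G|\ge2$ has a pure pair $A,B$ with $|A|\ge\vare|G|^{1-c}$ and $|B|\ge\vare|G|$. We may prescribe which of $A,B$ precedes the other.
\end{thm}

If the vertices of a tournament are ordered, its {\em backedge graph} is the ordered graph formed by the edges that point from a later vertex to an earlier one. Chudnovsky, Scott, Seymour and Spirkl~\cite{pure10} conjectured that if $H$ has a backedge graph that is a forest, then every tournament not containing $H$ has two sets of linear size with all edges directed from one to the other. We prove a weaker statement, with one of the sets linear and the other almost linear.

\begin{thm}\label{tour}
Let $H$ be a tournament with a backedge graph that is a forest, and let $c>0$. Then there exists $\vare>0$ such that every tournament $G$ with $|G|\ge2$ that does not contain $H$ has disjoint sets $A,B$ with $|A|\ge\vare|G|^{1-c}$ and $|B|\ge\vare|G|$, and with all edges between them directed from $A$ to $B$. The same holds with the edges directed from $B$ to $A$.
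\end{thm}

Random graphs of large girth show that \ref{sparse} holds only for forests, as in~\cite{pure6}. Still, one might expect the exponent to deteriorate gradually as the excluded graph gets denser. It does so at first. The {\em congestion} of $H$ is the maximum of $1-(|J|-1)/|E(J)|$ over the subgraphs $J$ that have an edge, and it is proved in~\cite{pure8} that the unordered version of \ref{old} holds for all graphs of congestion at most $c/(9+15c)$. Our second result shows that by congestion $2/3$ no positive exponent remains.

\begin{thm}\label{degenerate}
For every $c>0$ there exist $\delta>0$ and a bipartite graph $H$, in which all vertices on one side have degree three, with the following property. There are arbitrarily large $H$-free graphs $G$ with maximum degree at most $|G|^{1-\delta}$ and with no anticomplete sets $A,B$ such that $|A|,|B|\ge|G|^c$.
\end{thm}

Section 2 deduces \ref{main} and \ref{tour} from \ref{sparse}. Sections 3--7 prove \ref{sparse}, and section 8, which can be read separately, proves \ref{degenerate}.

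\section{Reduction to the sparse case}

We use the ordered form of R\"odl's theorem~\cite{rodl}. It is derived in~\cite[2.3]{pure6} with the help of a theorem of R\"odl and Winkler~\cite{RW}.

\begin{thm}\label{rodl}
Let $H$ be an ordered graph and let $\eta>0$. Then there exists $\delta>0$ such that every $H$-free ordered graph $G$ has a set $X$ of at least $\delta|G|$ vertices for which one of $G[X],\overline G[X]$ has maximum degree less than $\eta|X|$.
\end{thm}

\noindent{\bf Proof of \ref{main} and \ref{tour}, assuming \ref{sparse}.}\ \
We may assume that $c<1$. For \ref{tour}, let $T$ be a backedge graph of $H$ that is a forest. Let $\eta\le1$ be the constant given by \ref{sparse} for $T$ and $c$. Let $\delta\le1$ be given by \ref{rodl} for $T$ and $\eta$, and put $\vare=\eta\delta$. If $|G|\le1/\vare$ then two singletons suffice, so we assume that $|G|>1/\vare$.

For \ref{main}, take $X$ as in \ref{rodl}. Then $|X|\ge1/\eta$, and both $G[X]$ and $\overline G[X]$ are $T$-free. Applying \ref{sparse} to the one with small degrees gives the result, since $|X|^{1-c}\ge\vare|G|^{1-c}$ and $\eta|X|\ge\vare|G|$.

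For \ref{tour}, note that every backedge graph of $G$ is $T$-free. Apply \ref{rodl} to one of them. Reversing the order complements the backedge graph, so $G[X]$ has a backedge graph with maximum degree less than $\eta|X|$. If two sets are anticomplete in this graph and one precedes the other, then all edges of $G$ between them point from the earlier set to the later. So the two conclusions of \ref{sparse} give the two conclusions of \ref{tour}.~\bbox

\section{Sequences of graphs, and a sketch of the proof}\label{sec:setup}

It is enough to prove the first conclusion of \ref{sparse}, since the second follows by reversing all orders. Every ordered forest is an induced subgraph of an ordered tree, so we may assume that $T$ is a tree, with $t\ge2$ vertices, and that $c<1$.

Suppose that no $\vare$ works. Then there is an infinite set $N$ of positive integers, and for each $n\in N$ there are a number $\vare_n$ and a $T$-free ordered graph $G_n$ with $n$ vertices, such that $\vare_n\to0$ and:
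\begin{itemize}
\item $G_n$ has maximum degree less than $\vare_nn$; and
\item there are no anticomplete sets $A,B$ in $G_n$, with $A$ preceding $B$, such that $|A|\ge n^{1-c}$ and $|B|\ge\vare_nn$.
\end{itemize}
We keep these graphs fixed until the end of section 7, where we find a copy of $T$ in them.

Fix a non-principal ultrafilter on $N$. From now on a ``set of vertices'' $X$ means a choice of $X_n\subseteq V(G_n)$ for each $n$, and similarly for families of sets and so on. We omit the index $n$. A statement about such objects means that the set of $n$ for which it holds belongs to the ultrafilter. Thus every statement or its negation holds, and $n$ may be assumed to exceed any given constant. The numbers $\alpha,\gamma,\delta,\eta,\theta,\rho,\phi,d,e,g$, with or without subscripts, are always constants, independent of $n$.

A nonnegative quantity depending on $n$ is {\em negligible} if it is less than every positive constant. A set $X$ is {\em negligible} if $|X|/n$ is negligible, and otherwise it is {\em large}. Thus $X$ is large when $|X|\ge\delta n$ for some $\delta>0$. The neighbourhood of a vertex is negligible, and so is the union of a constant number of negligible sets.

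A {\em blockade} of {\em length} $k$ is a sequence $(B_1,\ldots,B_k)$ of large sets, called {\em blocks}, each preceding the next. The pair $(B_i,B_j)$ is {\em forward} if $i<j$ and {\em backward} if $i>j$; these are the two {\em directions}.

Here is the plan. Given two blocks, we may shrink the first to size $n^{1-o(1)}$ and the second by a constant factor, trying to reduce the degrees from the first to the second. After an application of Ramsey's theorem there is a critical value for these degrees in each direction. Let the larger of the two be $n^d$. We will find roughly $n^{1+d(k-1)}$ induced copies of suitable $k$-vertex subtrees of $T$, and show in section 5 that such a family of copies can be extended by a leaf in a direction where the critical value is $n^d$.

If the two critical values are equal, we can build $T$ one leaf at a time. The main difficulty is that they may differ, because we treat the two blocks differently. Then we must embed the vertices of $T$ in order, and a new vertex may join several subtrees that were built separately. We keep these subtrees apart by using the smaller critical value of the opposite direction. To do so we have to shrink blocks in both directions, while each block is still needed as a set of linear size. Section 6 arranges this. We do all the shrinking first, for a positive proportion of all $t$-tuples of vertices, and look for the edges of $T$ only afterwards.

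\section{Schemes and the critical exponent}

Let $X,Y$ be disjoint sets. A pair $(S,L)$ is {\em inside} $(X,Y)$ if $S\subseteq X$ and $L\subseteq Y$. It is {\em $e$-poor} if every vertex of $S$ has fewer than $n^e$ neighbours in $L$. For $\rho>0$, the {\em $(\rho,e)$-defect} of $(X,Y)$ is the maximum of $|L|/n$ over all $e$-poor pairs $(S,L)$ inside $(X,Y)$ with $|S|\ge n^{1-\rho}$, or zero if there are none. A pair is {\em $(\rho,e)$-rich} if its defect is negligible.

A {\em $(\gamma,\delta)$-scheme} in $(X,Y)$ is a family of at most $n^\gamma$ pairs $(S,L)$ inside $(X,Y)$ such that:
\begin{itemize}
\item the sets $S$, called its {\em cells}, are nonempty and pairwise disjoint, and their union has size at least $\delta n$; and
\item each set $L$ has size at least $\delta n$.
\end{itemize}
A {\em $\gamma$-scheme} is a $(\gamma,\delta)$-scheme for some $\delta>0$. A scheme is {\em $e$-poor} if all its members are. Its {\em defect} is the maximum defect of a member, and it is {\em rich} if this is negligible. One scheme {\em refines} another if every member of the first is inside a member of the second. Refining does not increase the defect.

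Let $\gamma,\rho>0$. A pair $(X,Y)$ of disjoint large sets is
\begin{itemize}
\item {\em $(\gamma,\rho,e)$-barren} if there is no $(\rho,e)$-rich $\gamma$-scheme in $(X,Y)$; and
\item {\em $(\gamma,\rho,e)$-fertile} if there is such a scheme in every pair of large sets inside $(X,Y)$.
\end{itemize}
Both properties pass to large subsets. Being barren is preserved when $\gamma$ decreases, and being fertile is preserved when $\rho$ or $e$ decreases. We will apply each property to many pairs at once, so we need uniform constants. The next two results provide them, by diagonal arguments familiar from nonstandard analysis.

\begin{thm}\label{refine}
Let $(X,Y)$ be $(\gamma,\rho,e)$-barren. For every $\delta>0$ there exists $\eta>0$ such that every $(\gamma,\delta)$-scheme in $(X,Y)$ is refined by an $e$-poor $(\rho,\eta)$-scheme.
\end{thm}
\Proof
For each $n$ and each $(\gamma,\delta)$-scheme, consider the largest $s$ such that the scheme is refined by an $e$-poor $(\rho,s)$-scheme, taking $s=0$ if there is none. For each $n$ choose a scheme $\mathcal S$ with $s$ minimum. We must show that this value of $s$ is not negligible, so suppose that it is. Then so is $s'=s+1/n$.

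Choose a maximal family of $e$-poor pairs $(S',L')$, each inside a member of $\mathcal S$, such that the sets $S'$ are pairwise disjoint, $|S'|\ge n^{1-\rho}$ and $|L'|\ge s'n$. It has at most $n^\rho$ members. It is not a $(\rho,s')$-scheme, and so the union of the sets $S'$ has size less than $s'n$. Delete this union from the cells of $\mathcal S$, and discard any empty cells. We obtain a $(\gamma,\delta/2)$-scheme whose $(\rho,e)$-defect is less than $s'$, by maximality. This scheme is rich, a contradiction. This proves \ref{refine}.~\bbox

\begin{thm}\label{uniform}
Let $(X,Y)$ be $(\gamma,\rho,e)$-fertile and let $\delta>0$. Let $I$ be a finite probability space, depending on $n$. For each $i\in I$ let $(X_i,Y_i)$ be inside $(X,Y)$, with $|X_i|,|Y_i|\ge\delta n$. Then there exist $\eta>0$, a set $J\subseteq I$ of probability at least $\eta$, and a $(\gamma,\eta)$-scheme in $(X_i,Y_i)$ for each $i\in J$, such that the maximum of the $(\rho,e)$-defects of these schemes is negligible.
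\end{thm}
\Proof
For integers $k,\ell\ge1$, let $I(k,\ell)$ be the set of $i\in I$ such that some $(\gamma,1/k)$-scheme in $(X_i,Y_i)$ has defect at most $1/\ell$.

Suppose that for every constant $k$ there is a constant $\ell_k$ such that $I(k,\ell_k)$ has probability less than $2^{-k}$. For each $n$, choose $m\le n$ maximum such that some $i\in I$ lies in none of the sets $I(k,\ell_k)$ with $1\le k\le m$, and choose such an $i$. Then $m$ exceeds every constant, and so $i\notin I(k,\ell_k)$ for every constant $k$. But there is a rich $\gamma$-scheme in $(X_i,Y_i)$, and it is a $(\gamma,1/k)$-scheme for some constant $k$. This is a contradiction.

So there is a constant $k$ such that $I(k,\ell)$ has probability at least $2^{-k}$ for every constant $\ell$. For each $n$ choose $\ell\le n$ maximum with this property. Then $1/\ell$ is negligible, and we may take $J=I(k,\ell)$ and $\eta=2^{-k}$. This proves \ref{uniform}.~\bbox

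Next we make all pairs of blocks with the same direction behave alike. Shrinking blocks and then applying Ramsey's theorem is a method from~\cite{pure1,pure6}; here we apply it to all values of the parameters together.

A {\em verdict} is a statement of the form ``all pairs with this direction are $(\gamma,\rho,e)$-barren'' or ``all pairs with this direction are $(\gamma,\rho,e)$-fertile''. The two verdicts with the same direction and parameters are {\em opposite}. A set of verdicts is {\em consistent} if, for each finite subset, there are arbitrarily long blockades satisfying all verdicts in the subset. The empty set is consistent, so by Zorn's lemma there is a maximal consistent set. Fix one, and call its members {\em valid}. By maximality, a verdict implied by a valid verdict is valid.

\begin{thm}\label{verdict}
Of any two opposite verdicts, exactly one is valid.
\end{thm}
\Proof
No pair is both barren and fertile, so at most one is valid. Suppose that neither is. Then there are a finite set $\mathcal V$ of valid verdicts and an integer $k$ such that no blockade of length $k$ satisfies $\mathcal V$ together with either of the two. Take a very long blockade satisfying $\mathcal V$, and consider its pairs with the given direction in turn. If a pair is not fertile, replace its two blocks by large subsets that form a barren pair. At the end every such pair is fertile or barren, and $\mathcal V$ still holds. By Ramsey's theorem some $k$ of the blocks satisfy one of the two verdicts, a contradiction. This proves \ref{verdict}.~\bbox

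The {\em exponent} of a direction is the supremum of the numbers $e$ with the following property: there exists $\rho>0$ such that, for all $\gamma>0$, the verdict ``$(\gamma,\rho,e)$-fertile'' is valid for this direction. If there is no such $e$, the exponent is $-\infty$. Let $d$ be the larger of the two exponents.

\begin{thm}\label{exponent}
We have $0\le d\le1$. Moreover, the following hold for each direction.
\begin{itemize}
\item If $e$ is less than its exponent, there exists $\rho>0$ such that ``$(\gamma,\rho,e)$-fertile'' is valid for all $\gamma>0$.
\item If $e$ is greater than its exponent, then for every $\rho>0$ there exists $\gamma>0$ such that ``$(\gamma,\rho,e)$-barren'' is valid.
\end{itemize}
\end{thm}
\Proof
The two bullets follow from the definition, \ref{verdict} and monotonicity. If $X,Y$ are large and $X$ precedes $Y$, then the $(c,0)$-defect of $(X,Y)$ is less than $\vare_n$, and so $\{(X,Y)\}$ is a $(c,0)$-rich scheme. Hence the forward exponent is at least zero. If $e>1$ then every pair is $e$-poor, and if $\gamma<\rho$ then every $\gamma$-scheme has a cell of size at least $n^{1-\rho}$. So such a scheme is not $(\rho,e)$-rich, and $d\le1$. This proves \ref{exponent}.~\bbox

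\section{Adding a leaf}

Let $C$ be a tree and let $Z_x\;(x\in V(C))$ be pairwise disjoint sets. A {\em copy} of $C$ in these sets is a choice of $v_x\in Z_x$ for each $x$, such that $v_x,v_{x'}$ are adjacent if and only if $x,x'$ are. A vertex {\em extends} the copy {\em at $u$} if it is adjacent to $v_u$ and to no other vertex of the copy.

The next result plays the part of the leaf-covering lemma of~\cite{pure6}. Its advantage is that nothing has to be shrunk: almost every vertex of $L$ can be the new leaf.

\begin{thm}\label{leaf}
Let $C$ be a tree with $k\le t$ vertices, and let $u\in V(C)$. Let $\alpha,\theta,\phi,\rho>0$ with $\theta+5t\alpha\le\rho$. Let $Z_x\;(x\in V(C))$ and $L$ be pairwise disjoint sets such that:
\begin{itemize}
\item every vertex of $Z_x$ has at most $n^{d+2\alpha}$ neighbours in $L$, and at most $n^{d+2\alpha}$ neighbours in $Z_{x'}$ for each neighbour $x'$ of $x$;
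\item $(Z_u,L)$ is $(\rho,d-\phi)$-rich; and
\item there are at least $n^{1+d(k-1)-\theta}$ copies of $C$.
\end{itemize}
Then the set of vertices in $L$ that extend fewer than $\frac12n^{dk-\theta-\phi}$ copies at $u$ is negligible.
\end{thm}
\Proof
Suppose that this set, $L_1$ say, is large. Call a copy {\em stuck} if fewer than $n^{d-\phi}$ vertices of $L_1$ extend it at $u$. There are fewer than $\frac12n^{1+dk-\theta-\phi}$ pairs consisting of a copy and a vertex of $L_1$ that extends it at $u$. Hence at least $\frac12n^{1+d(k-1)-\theta}$ copies are stuck.

\claim{1}{Each $Z_x$ can be partitioned into at most $2n^{d+3\alpha}$ groups such that, for each group, the set of vertices of $L$ with a neighbour in the group is negligible, and for each neighbour $x'$ of $x$, every vertex of $Z_{x'}$ has at most $n^\alpha$ neighbours in the group.}

If $d+3\alpha\ge1$, take the groups to be singletons. Otherwise assign each vertex of $Z_x$ independently and uniformly to one of $\lceil n^{d+3\alpha}\rceil$ groups. The expected size of a group is at most $n^{1-d-3\alpha}$, and the expected number of neighbours that a vertex of $Z_{x'}$ has in a group is at most one. By Chernoff's inequality, with high probability all the sizes are at most $2n^{1-d-3\alpha}$ and all these numbers of neighbours are at most $n^\alpha$. Then at most $2n^{1-\alpha}$ vertices of $L$ have a neighbour in any one group. This proves (1).

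\medskip

By averaging, we may choose a group $W_x\subseteq Z_x$ for each $x\ne u$ such that at least
$$\tfrac12n^{1+d(k-1)-\theta}\left(2n^{d+3\alpha}\right)^{1-k}\ge2^{-k}n^{1-\theta-3k\alpha}$$
stuck copies have $v_x\in W_x$ for all $x\ne u$. Let $S$ be the set of vertices $v_u$ of these copies. Each vertex of $S$ lies in at most $n^{k\alpha}$ of them, as we see from (1) by choosing the other vertices in order of distance from $u$. Hence
$$|S|\ge2^{-k}n^{1-\theta-4k\alpha}\ge n^{1-\rho}.$$
Let $L_2$ be the set of vertices of $L_1$ with no neighbour in any of the chosen groups. It is large, by (1). Every $v\in S$ lies in a stuck copy whose other vertices are in the chosen groups, and every neighbour of $v$ in $L_2$ extends this copy at $u$. So $(S,L_2)$ is $(d-\phi)$-poor, contradicting that $(Z_u,L)$ is rich. This proves \ref{leaf}.~\bbox

\section{Shrinking in both directions}

We begin by numbering the vertices of $T$ as $1,\ldots,t$. This is the order in which they will be embedded, and it need not be the order of $T$. From now on ``$x<y$'' refers to this numbering.
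\begin{itemize}
\item If both directions have exponent $d$, number the vertices so that each $y>1$ has a neighbour $x<y$. Put $g=1$.
\item Otherwise, number them in the order of $T$ if the forward exponent is $d$, and in the reverse order if the backward exponent is $d$. Choose $g>0$ such that the other exponent is less than $d-g$.
\end{itemize}
Let $C(y)$ be the vertex set of the component of $T[\{1,\ldots,y\}]$ that contains $y$. We also write $C(y)$ for this component. Put
$$D(y)=C(y)\setminus\{y\},\qquad R(y)=\{1,\ldots,y-1\}\setminus D(y).$$
In the first case above, every $R(y)$ is empty. In both cases, if $y\in C(z)$ then $C(y)\subseteq C(z)$. Also, each component of $T[D(y)]$ equals $C(z)$ for some $z<y$, and contains exactly one neighbour of $y$.

Now we choose the constants. Put $\theta_t=g/2$. For $y=t,t-1,\ldots,1$ in turn, put $\phi_y=\theta_y/(4t)$. By \ref{exponent}, choose $\rho_y>0$ such that ``$(\gamma,\rho_y,d-\phi_y)$-fertile'' is valid for all $\gamma>0$, in each direction with exponent $d$. Then put
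$$\theta_{y-1}=\min\left(\theta_y/(4t),\,\rho_y/2\right).$$
Finally put $\alpha=\theta_0/(8t^2)$.

By \ref{exponent} we can choose $\alpha=\gamma_t\ge\gamma_{t-1}\ge\cdots\ge\gamma_0>0$, in this order, such that ``$(\gamma_0,\alpha,d+\alpha)$-barren'' is valid in both directions, and ``$(\gamma_{x-1},\gamma_x,d-g)$-barren'' is valid for $1\le x\le t$ in the direction with smaller exponent, if there is one. Only finitely many verdicts are involved, so some blockade of length $t$ satisfies them all. Assign its blocks to the vertices of $T$ according to the order of $T$, and let $B_x$ be the block assigned to $x$. Then:
\begin{itemize}
\item[(A)] if $x<y$, then $(B_x,B_y)$ is $(\gamma_0,\rho_y,d-\phi_y)$-fertile;
\item[(B)] if $x<y$, then $(B_x,B_y)$ is $(\gamma_0,\alpha,d+\alpha)$-barren; and
\item[(C)] if $x\in R(y)$, then $(B_y,B_x)$ is $(\gamma_{x-1},\gamma_x,d-g)$-barren.
\end{itemize}

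\begin{thm}\label{boxes}
There exist $\delta>0$ and $\Omega\subseteq B_1\times\cdots\times B_t$ with $|\Omega|\ge\delta n^t$, and for each $\omega=(\omega_1,\ldots,\omega_t)\in\Omega$ there are sets $Z_y=Z_y(\omega)$ and $L_y=L_y(\omega)$ with $\omega_y\in Z_y\subseteq L_y\subseteq B_y$ for $1\le y\le t$, such that:
\begin{itemize}
\item[(a)] if $x\in D(y)$, then every vertex of $Z_x$ has at most $n^{d+2\alpha}$ neighbours in $L_y$, and vice versa;
\item[(b)] if $x\in D(y)$, then $(Z_x,L_y)$ is $(\rho_y,d-\phi_y)$-rich, for every choice of $\omega$;
\item[(c)] if $x\in R(y)$, then $(Z_y,Z_x)$ is $(d-g)$-poor;
\item[(d)] if two members of $\Omega$ differ only in coordinate $y$, then they have the same set $L_y$, and the same set $Z_x$ for each $x\in D(y)$; and
\item[(e)] the list $(Z_y,L_y:1\le y\le t)$ takes at most $n^{t^2\alpha}$ values as $\omega$ varies.
\end{itemize}
\end{thm}
\Proof
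A {\em box} $Q$ is a product of nonempty sets $Q_x\subseteq B_x$, called its {\em sides}. In this proof $\delta$ denotes a positive constant that may decrease at each of a bounded number of steps.

Suppose that $Q$ is a box with $Q_x=B_x$, and that $W\subseteq Q$ satisfies $|W|\ge\delta|Q|$. Call $v\in B_x$ {\em popular} for $W$ if it is the $x$th coordinate of at least $|W|/(2|B_x|)$ members of $W$.

\claim{1}{At least $\delta|B_x|/2$ vertices are popular for $W$. For any set $M$ of popular vertices, at least $|M||W|/(2n)$ members of $W$ have their $x$th coordinate in $M$.}

The popular vertices account for at least half of $W$, and each accounts for at most $|Q|/|B_x|$ members. This gives the first statement, and the second is immediate. This proves (1).

\medskip

For $y=0,\ldots,t$ we construct $\Omega_y\subseteq B_1\times\cdots\times B_y$ with $|\Omega_y|\ge\delta n^y$, starting with the set $\Omega_0$ that contains only the empty tuple. Given $\Omega_{y-1}$, we obtain $\Omega_y$ in two stages.

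\medskip
\noindent{\bf Stage 1.} We treat the members of $D(y)$ in increasing order. We maintain a set $W\subseteq\Omega_{y-1}$, a family $\mathcal Q$ of pairwise disjoint boxes covering $W$, and a set $L(Q)\subseteq B_y$ for each $Q\in\mathcal Q$, such that
$$|W|\ge\delta n^{y-1},\qquad|W\cap Q|\ge\delta|Q|,\qquad|L(Q)|\ge\delta n,$$
and $Q_x=B_x$ for each $x$ not yet treated. Initially $W=\Omega_{y-1}$, the only box is $B_1\times\cdots\times B_{y-1}$, and its set $L(Q)$ is $B_y$.

To treat $x$, let $X(Q)\subseteq B_x$ be the set of vertices popular for $W\cap Q$. Give $Q$ probability $|W\cap Q|/|W|$. By (1), (A) and \ref{uniform}, there is a constant $\eta>0$ such that, for a set of boxes $Q$ of probability at least $\eta$, there is a $(\gamma_0,\eta)$-scheme in $(X(Q),L(Q))$, and the maximum $(\rho_y,d-\phi_y)$-defect of these schemes is negligible. Discard the other boxes.

By (B) and \ref{refine}, we may refine each of these schemes to a $(d+\alpha)$-poor $(\alpha,\eta')$-scheme, with one constant $\eta'>0$ for all of them. For each member $(S,L)$ of a refined scheme, delete from $L$ the vertices with more than $n^{d+2\alpha}$ neighbours in $S$. At most $n^{1-\alpha}$ vertices are deleted, since there are at most $n^{1+d+\alpha}$ edges between $S$ and $L$.

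Now replace $Q$ by one box $Q'$ for each member $(S,L)$ of its scheme. The box $Q'$ is obtained from $Q$ by changing its $x$th side to $S$, and $L(Q')=L$. Remove from $W$ the tuples that lie in no new box. By (1), a constant proportion of $W$ remains. Finally, discard each box $Q'$ with $|W\cap Q'|/|Q'|<|W|/(2n^{y-1})$, together with its tuples. As the boxes are disjoint, this removes at most half of $W$. The displayed inequalities now hold again, with a smaller $\delta$.

\medskip
\noindent{\bf Stage 2.} Now $W$ and $\mathcal Q$ are fixed, and we treat the members of $R(y)$ in increasing order. For each $Q\in\mathcal Q$ we maintain a family of pairwise disjoint nonempty subsets of $L(Q)$, again called {\em cells}, whose union has size at least $\delta n$. For each cell $S$ we maintain a box $P(Q,S)\subseteq Q$ with
$$|W\cap P(Q,S)|\ge\delta|Q|,$$
which differs from $Q$ only in the coordinates treated so far in this stage. Just before we treat $x$ there will be at most $n^{\gamma_{x-1}}$ cells for each $Q$. Initially the only cell is $L(Q)$, and its box is $Q$.

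To treat $x$, pair each cell $S$ with the set of vertices of $B_x$ that are popular for $W\cap P(Q,S)$. By (1), after reducing $\delta$, this gives for each $Q$ a $(\gamma_{x-1},\delta)$-scheme in $(B_y,B_x)$. By (C) and \ref{refine}, it is refined by a $(d-g)$-poor $(\gamma_x,\eta)$-scheme, where $\eta>0$ does not depend on $Q$. For each member $(S',M)$ of the refined scheme, with $S'\subseteq S$ say, take $S'$ as a new cell, and obtain $P(Q,S')$ from $P(Q,S)$ by changing its $x$th side to $M$. By (1), the displayed inequality holds again, with a smaller $\delta$.

\medskip

At the end of the second stage, let $\Omega_y$ be the union of the sets $(W\cap P(Q,S))\times S$, over all $Q\in\mathcal Q$ and all cells $S$ of $Q$. These sets are disjoint, and so
$$|\Omega_y|\ge\delta^2n\sum_{Q\in\mathcal Q}|Q|\ge\delta^2n|W|.$$
This completes the inductive construction. Put $\Omega=\Omega_t$.

Let $\omega\in\Omega$. For each $y$, the tuple $(\omega_1,\ldots,\omega_y)$ belongs to $\Omega_y$, and so determines a box $Q^y$ from the first stage, a cell $S^y$, and a box $P^y=P(Q^y,S^y)$. Define
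$$L_y=L(Q^y),\qquad Z_x=S^x\cap\bigcap_{z>x}P^z_x.$$
Then $\omega_y\in Z_y\subseteq L_y$. Statements (a) and (b) follow from the first stage and (c) from the second, since all three are preserved on passing to subsets. There are at most $n^{y\alpha}$ possibilities for $(Q^y,S^y)$, and (e) follows.

It remains to prove (d). By construction:
\begin{itemize}
\item if $x\in D(z)$, then $P^z_x=Q^z_x$ is determined by the coordinates of $\omega$ in $D(z)\cap\{1,\ldots,x\}$;
\item $L_z$ is determined by the coordinates in $D(z)$; and
\item $S^z$ and $P^z$ are determined by the coordinates in $C(z)$.
\end{itemize}
So $L_y$ does not depend on $\omega_y$. Let $x\in D(y)$. Since $x<y$, the set $S^x$ does not depend on $\omega_y$, and nor does $P^z_x$ when $x\in D(z)$. If instead $x\in R(z)$, then $y\notin C(z)$, since otherwise $x\in C(y)\subseteq C(z)$; so again $P^z_x$ does not depend on $\omega_y$. Hence $Z_x$ does not depend on $\omega_y$. This proves (d), and so proves \ref{boxes}.~\bbox

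\section{The proof of the main theorem}

\noindent{\bf Proof of \ref{sparse}.}\ \
We keep the notation of section 6 and take $\Omega$ as in \ref{boxes}. For $1\le y\le t$ put
$$m_y=n^{1+d(|C(y)|-1)-\theta_y}.$$
Let $\omega\in\Omega$. Say that $v\in L_y(\omega)$ is {\em deficient} for $\omega$ if there is a component $C(z)$ of $T[D(y)]$ such that:
\begin{itemize}
\item there are at least $m_z$ copies of $C(z)$ in the sets $Z_x(\omega)$; and
\item $v$ extends fewer than $\frac12n^{d|C(z)|-\theta_z-\phi_y}$ of them at the neighbour of $y$.
\end{itemize}

\claim{1}{There exists $\omega\in\Omega$ such that, for each $y$, at least $n^{1-2t^2\alpha}$ vertices of $Z_y(\omega)$ are not deficient for $\omega$.}

Fix $y$. For each $n$, choose $\omega$ with the largest number of deficient vertices in $L_y(\omega)$. If $z<y$ then $\theta_z+5t\alpha\le2\theta_{y-1}\le\rho_y$. So by (a) and (b) of \ref{boxes}, we may apply \ref{leaf} to each component of $T[D(y)]$ that has enough copies. It follows that the set of deficient vertices in $L_y(\omega)$ is negligible.

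By (d), members of $\Omega$ that differ only in coordinate $y$ have the same set of deficient vertices in $B_y$. Hence the number of $\omega\in\Omega$ for which $\omega_y$ is deficient is a negligible multiple of $n^t$. So for at least half of all $\omega\in\Omega$, no coordinate of $\omega$ is deficient for $\omega$. By (e), at least $\frac12\delta n^{t-t^2\alpha}$ of these tuples have the same list $(Z_y,L_y:1\le y\le t)$, and therefore the same deficient vertices. In each coordinate they take at least $\frac12\delta n^{1-t^2\alpha}\ge n^{1-2t^2\alpha}$ different values. This proves (1).

\medskip

Fix such an $\omega$, and write $Z_x$ for $Z_x(\omega)$.

\claim{2}{For each $y$, there are at least $m_y$ copies of $C(y)$ in the sets $Z_x$.}

We use induction on $y$. Let $k=|C(y)|$. A {\em selection} consists of a vertex $v_y\in Z_y$ that is not deficient, together with a copy of each component of $T[D(y)]$ that $v_y$ extends at the neighbour of $y$. Each such component $C(z)$ has at least $m_z$ copies, by induction, and their sizes sum to $k-1$. Since $t(\theta_{y-1}+\phi_y)\le\theta_y/2$ and $2t^2\alpha\le\theta_y/4$, it follows from (1) that the number of selections is at least
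$$n^{1-2t^2\alpha}\cdot2^{-t}n^{d(k-1)-t(\theta_{y-1}+\phi_y)}\ge2m_y.$$

A selection is a copy of $C(y)$ unless $v_x,v_{x'}$ are adjacent for some $x<x'$ in different components of $T[D(y)]$. For such $x,x'$ we have $x\in R(x')$, and so by (c) there are at most $n^{1+d-g}$ edges between $Z_x$ and $Z_{x'}$. Once $v_x$ and $v_{x'}$ are chosen, we can choose the other $k-2$ vertices by following edges of the tree $C(y)$, and by (a) there are at most $n^{d+2\alpha}$ choices for each. So the number of selections that are not copies is at most
$$t^2n^{1+d(k-1)-g+2t\alpha}\le m_y,$$
because $\theta_y\le g/2$ and $2t\alpha<g/2$. This proves (2).

\medskip

Since $C(t)=T$, (2) gives an induced copy of $T$ with $v_x\in B_x$ for each $x$. The blocks were assigned according to the order of $T$, so this copy is correctly ordered. This contradicts that $G_n$ is $T$-free, and proves \ref{sparse}.~\bbox

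\section{Bounded degeneracy is not enough}

In this section we prove \ref{degenerate}. The conventions of section \ref{sec:setup} no longer apply.

The vertices of our graph will be random points in a power of an expander of large girth. Sampling from a graph product goes back to Berman and Schnitger~\cite{BS}, and distances in an expander are used to exclude induced subgraphs in~\cite{fox,pt2}. Here adjacency will be decided by summing a convex function of the distances in the various coordinates. We begin by choosing that function.

\begin{thm}\label{convex}
There exists $s>0$ such that $f(x)=x^{-s}$ has the following properties. First, $f(2a)\ge\frac23f(a)$ for all $a>0$. Second, if $0<a\le b$ and $p,q>0$, with $p+q=a+b$ and $p\le2a$, then
$$f(p)+f(q)\ge\tfrac23\left(f(a)+2f(b)\right).$$
\end{thm}
\Proof
The first property holds for all small $s$. For the second, we may assume by scaling that $a=1$. Let $h(x)=(1-x^{-s})/s$. This function is increasing and concave, and tends to $\ln x$ uniformly on $[1,16]$ as $s\to0$. We must show that $h(p)+h(q)\le\frac43h(b)$.

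Suppose that $b\ge3$. By concavity, it suffices to show that
$$h(2)+h(b-1)\le\tfrac43h(b).$$
The minimum of $b^{4/3}-2(b-1)$ is $5/16$, attained at $b=27/8$. So the inequality is strict with $\ln$ in place of $h$, and therefore holds for $3\le b\le16$ when $s$ is small. When $s$ is small we also have $h(2)\le h(16)/3$, which gives the inequality for $b\ge16$.

Now suppose that $1\le b\le3$. By concavity, it suffices to show that $\frac43h(b)-2h((1+b)/2)\ge0$. This holds when $b=1$, and when $b=3$ by the previous case. The derivative of the left side has the same sign as $\frac43-(2b/(1+b))^{1+s}$, which decreases with $b$. So the minimum is attained at an end of the interval. This proves \ref{convex}.~\bbox

\noindent{\bf Proof of \ref{degenerate}.}\ \
We may assume that $c\le1$. Take $f$ as in \ref{convex}, and put $f(0)=\infty$. Let $r=\lceil2/c\rceil$ and $M=5r$.

\claim{1}{There exists $\kappa>0$ such that, if a sum of at most $M$ terms from $\{f(1),f(2),\ldots\}$ is less than $1$, then it is at most $1-\kappa$.}

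Otherwise there is a strictly increasing sequence of such sums, all with the same number of terms. Every infinite sequence of positive integers has a non-decreasing subsequence. So we may pass to a subsequence along which each term is non-increasing, which is impossible. This proves (1).

\medskip

Choose an integer $R\ge1$ with $3Mf(R)<\kappa$. Put $\sigma=1/(100R)$ and $k=400Rr$.

For all large $N$ there is a graph $F$ with $N$ vertices, girth more than $20R$ and maximum degree at most $N^{3\sigma}$, with no two anticomplete sets of size at least $N^{1-\sigma}$. Indeed, a random graph with $2N$ vertices and edge probability $N^{2\sigma-1}$ has the last two properties with high probability. Its expected number of cycles of length at most $20R$ is $O(N^{2/5})$, so we may delete $N$ vertices meeting them all. Every ball of radius $R$ in $F$ has at most $N^{1/2}$ vertices.

Let $V$ be a set of size $n=N^r$. Give each $v\in V$ a list of $k$ {\em coordinates}, chosen independently and uniformly from $V(F)$. For distinct $u,v\in V$, let $d_i(u,v)$ be the distance in $F$ between their $i$th coordinates, and say that $i$ is {\em close} for $u,v$ if $d_i(u,v)\le R$.

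\claim{2}{When $N$ is large, the coordinates can be chosen such that:
\begin{itemize}
\item no pair has more than $M$ close coordinates;
\item every vertex has a close coordinate with at most $2knN^{-1/2}$ others; and
\item for every set of $N^2$ vertices, there are fewer than $k/2$ coordinates in which it takes fewer than $N^{1-\sigma}$ values.
\end{itemize}}

The first statement fails with probability at most $n^22^kN^{-M/2}=o(1)$. The second holds with high probability by Chernoff's inequality. For the third, we choose $k/2$ coordinates, a small subset of $V(F)$ for each, and $N^2$ vertices. Since $N^{-\sigma k/2}=n^{-2}$, the probability of failure is at most
$$2^k\,2^{Nk}\,n^{N^2}\,n^{-2N^2}=o(1).$$
This proves (2).

\medskip

Put $w_i(u,v)=f(d_i(u,v))$ if $i$ is close for $u,v$, and $w_i(u,v)=0$ otherwise. Let $G$ have vertex set $V$, with $u,v$ adjacent if and only if
$$w(u,v):=\sum_{i=1}^kw_i(u,v)\ge1.$$
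By (2), $G$ has maximum degree at most $n^{1-1/(3r)}$ when $N$ is large. If $A,B$ are disjoint sets of size at least $n^c\ge N^2$, then in some coordinate $i$ both take at least $N^{1-\sigma}$ values. So $d_i(u,v)\le1$ for some $u\in A$ and $v\in B$, and these two vertices are adjacent. Also, by (1) and (2), every nonadjacent pair $u,v$ has $w(u,v)\le1-\kappa$.

The {\em profile} of a pair $u,v$ is the sequence $(\min(d_i(u,v),3R+1):1\le i\le k)$. There are at most $K=(3R+2)^k$ profiles. Let $U$ be a set so large that every $K$-colouring of its pairs has a monochromatic triangle. Let $H$ be obtained from the stable set $U$ by adding, for each triple in $U$, $K^3+1$ new vertices adjacent to just that triple. This graph depends only on $c$. It remains to show that $G$ is $H$-free.

Suppose not. Then there are pairwise nonadjacent $u_1,u_2,u_3$ whose three pairs have the same profile. By the pigeonhole principle, they have nonadjacent common neighbours $v,v'$ such that $v,u_j$ and $v',u_j$ have the same profile for $j=1,2,3$.

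\claim{3}{If $i$ is close for one of the pairs $v,u_j$, then
$$w_i(v,v')+w_i(u_1,u_2)\ge\tfrac23\sum_{j=1}^3w_i(v,u_j)-2f(R).$$}

We identify each of the five vertices with its $i$th coordinate. By symmetry we may assume that $u_1$ is nearest to $v$, at distance $a\le R$. Since $v,v'$ are nonadjacent, $0<d_i(v,v')\le2a$. Note that $w_i\ge f(x)-f(R)$ for every pair at distance at most $x$.

If the distances between $u_1,u_2,u_3$ exceed $2R$, then $w_i(v,u_2)=w_i(v,u_3)=0$, and the claim follows from $f(2a)\ge\frac23f(a)$. So we may assume that these three distances have a common value $q$, with $0<q\le2R$. Then $d_i(v,u_j)\le3R$, and so $d_i(v',u_j)=d_i(v,u_j)$ for each $j$.

All five points lie in the ball of radius $2R$ about $u_1$. By the girth condition this ball induces a tree, in which distances are the same as in $F$. The minimal subtree containing $u_1,u_2,u_3$ consists of three paths of length $q/2$ with a common end. Let $o$ be its vertex nearest to $v$. Since $u_1$ is nearest to $v$, the vertex $o$ lies on the path to $u_1$. Thus $u_2,u_3$ have the same distance $b\ge a$ from $v$, and the distance from $v$ to $o$ is $p/2$, where $p=a+b-q\le2a$.

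The position of $o$ is determined by $a,b$ and $q$, so $v'$ also has distance $p/2$ from $o$. Hence $0<d_i(v,v')\le p$. By \ref{convex},
$$w_i(v,v')+w_i(u_1,u_2)\ge f(p)+f(q)-2f(R)\ge\tfrac23\left(f(a)+2f(b)\right)-2f(R).$$
This proves (3).

\medskip

At most $3M$ coordinates are close for one of the pairs $v,u_j$, and the others contribute nothing to $w(v,u_j)$. Summing (3) over these coordinates gives
$$2-2\kappa\ge w(v,v')+w(u_1,u_2)\ge\tfrac23\sum_{j=1}^3w(v,u_j)-6Mf(R)>2-2\kappa,$$
a contradiction. This proves \ref{degenerate}.~\bbox

\section{Conclusion}

Our results leave several questions unanswered. The proof of \ref{sparse} gives no explicit bound on $\vare$. In particular, it does not decide whether excluding an ordered forest and its complement forces a pure pair with both sides of size $|G|/(\log|G|)^{O(1)}$. Nor have we been able to extend \ref{sparse} to ordered graphs of small congestion, which would be an ordered version of the possibility raised in~\cite{pure8}.

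The graphs constructed for \ref{degenerate} contain large cliques, so they do not rule out the following.

\begin{thm}
{\bf Question:} For every $k$, does there exist $c>0$ such that, for every $k$-degenerate graph $H$, all sufficiently large $H$-free and $\overline H$-free graphs $G$ have a pure pair with both sides of size at least $|G|^c$?
\end{thm}

What \ref{degenerate} does show is that for $k\ge3$ a positive answer cannot be obtained in the usual way, by passing to a sparse induced subgraph and finding an anticomplete pair there. We do not know whether \ref{degenerate} holds with $H$ $2$-degenerate.

\begin{thebibliography}{99}
\bibitem{BS} P. Berman and G. Schnitger, ``On the complexity of approximating the independent set problem'', {\em Information and Computation} {\bf 96} (1992), 77--94.
\bibitem{pure1} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. I. Trees and linear anticomplete pairs'', {\em Advances in Math.} {\bf 375} (2020), 107396.
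\bibitem{pure10} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. X. Tournaments and the strong Erd\H{o}s-Hajnal property'', {\em European J. Combinatorics} {\bf 115} (2024), 103786.
\bibitem{fox} J. Fox, ``A bipartite analogue of Dilworth's theorem'', {\em Order} {\bf 23} (2006), 197--209.
\bibitem{pt1} J. Pach and I. Tomon, ``Ordered graphs and large bi-cliques in intersection graphs of curves'', {\em European J. Combinatorics} {\bf 82} (2019), 102994.
\bibitem{pt2} J. Pach and I. Tomon, ``Erd\H{o}s-Hajnal-type results for monotone paths'', {\em J. Combinatorial Theory, Ser. B} {\bf 151} (2021), 21--37.
\bibitem{rodl} V. R\"odl, ``On universality of graphs with uniformly distributed edges'', {\em Discrete Math.} {\bf 59} (1986), 125--134.
\bibitem{RW} V. R\"odl and P. Winkler, ``A Ramsey-type theorem for orderings of a graph'', {\em SIAM J. Discrete Math.} {\bf 2} (1989), 402--406.
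\bibitem{pure5} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. V. Excluding some long subdivision'', arXiv:2105.03956.
\bibitem{pure6} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VI. Excluding an ordered tree'', arXiv:2009.10671.
\bibitem{pure7} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VII. Homogeneous submatrices in $0/1$-matrices with a forbidden submatrix'', arXiv:2101.03537.
\bibitem{pure8} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VIII. Excluding a sparse graph'', arXiv:2201.04062.
\end{thebibliography}

\end{document}
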